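\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantization with overlaps: an elementary proof]{An elementary proof of the exact order of the quantization error for self-similar measures of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on the line, generated by equi-contractive similitudes of finite type. Zhu proved that the upper and lower quantization coefficients for $\mu$ are positive and finite when the attractor is totally self-similar. We give a short, self-contained proof which uses no net intervals, matrix products or Gibbs measures. Total self-similarity is not needed either. In particular, the conclusion holds on every $\lambda$-Cantor set with rational $\lambda$, including the case $\lambda=1/3$ which Zhu left open.
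\end{abstract}
\maketitle

\section{Introduction}

Quantization theory asks how well a probability measure can be approximated by measures with a prescribed number of atoms; the standard reference is \cite{GL00}. For self-similar measures with the open set condition, Graf and Luschgy \cite{GL01,GL02} found the exact order of the error. Zhu \cite{Zhu} obtained the corresponding result for a class of measures with overlaps. The purpose of this note is to prove Zhu's theorem by elementary means, and with one hypothesis fewer.

\subsection{Quantization errors and coefficients}
Fix $r\in(0,\infty)$. For a compactly supported Borel probability measure $\nu$ on $\mathbb{R}$, the $k$th quantization error $e_{k,r}(\nu)$ is given by
\[
e_{k,r}^r(\nu):=\inf\Big\{\int d(x,\alpha)^r\,d\nu(x):\ \alpha\subset\mathbb{R},\ 1\leq{\rm card}(\alpha)\leq k\Big\}.
\]
The quantization dimension is $D_r(\nu):=\lim_{k\to\infty}\log k/(-\log e_{k,r}(\nu))$, if this limit exists. For $s>0$, the lower and upper quantization coefficients are
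\[
\underline{Q}_r^s(\nu):=\liminf_{k\to\infty}k^{r/s}e_{k,r}^r(\nu),\qquad
\overline{Q}_r^s(\nu):=\limsup_{k\to\infty}k^{r/s}e_{k,r}^r(\nu).
\]
If both are positive and finite, then $e_{k,r}(\nu)$ has exact order $k^{-1/s}$, and so $D_r(\nu)=s$.

Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} showed that $D_r$ exists for all self-similar measures and can be read off from the $L^q$-spectrum. Roychowdhury and Simon \cite{RS} computed it for one overlapping system. Knowledge of the dimension, however, determines the error only up to a factor $k^{o(1)}$.

\subsection{Equi-contractive systems of finite type}
Let $0<\rho<1$, $N\geq2$ and $I:=[0,1]$. We work with the iterated function system (IFS)
\begin{equation}\label{ifs}
f_i(x)=\rho x+b_i,\qquad 0=b_1<b_2<\dots<b_N=1-\rho.
\end{equation}
Its attractor $E$ is contained in $I$. For a positive probability vector $(p_i)_{i=1}^N$, the associated self-similar measure is the unique Borel probability measure with $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$; it is supported on $E$ (see \cite{Hut}). For a word $\sigma\in\mathcal{A}_n:=\{1,\dots,N\}^n$, put $f_\sigma:=f_{\sigma_1}\circ\dots\circ f_{\sigma_n}$ and $p_\sigma:=p_{\sigma_1}\cdots p_{\sigma_n}$.

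The IFS satisfies the \emph{finite-type condition} (FTC) \cite{Feng03,NW} if there is a finite set $\Gamma$ containing all those numbers $\rho^{-n}|f_\sigma(0)-f_\omega(0)|$, with $n\geq1$ and $\sigma,\omega\in\mathcal{A}_n$, which do not exceed $1$. We shall need only a consequence of it: for some $\gamma>0$ and all $n\geq1$,
\begin{equation}\label{sep}
|f_\sigma(0)-f_\omega(0)|\geq\gamma\rho^n\quad\text{whenever }\sigma,\omega\in\mathcal{A}_n\text{ and }f_\sigma\neq f_\omega.
\end{equation}
Indeed, one can take for $\gamma$ the least positive element of $\Gamma\cup\{1\}$. Condition \eqref{sep} is a form of the weak separation condition of Lau and Ngai \cite{LN}.

\subsection{The main result}
We prove the following.

\begin{theorem}\label{main}
Let $(f_i)_{i=1}^N$ be as in \eqref{ifs}. Assume the FTC, or just \eqref{sep}. Let $\mu$ be the self-similar measure associated with any positive probability vector. Then, for every $r\in(0,\infty)$, the dimension $s_r=D_r(\mu)$ exists in $(0,\infty)$, and
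\begin{equation}\label{maineq}
0<\underline{Q}_r^{s_r}(\mu)\leq\overline{Q}_r^{s_r}(\mu)<\infty.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{Zhu}, \eqref{maineq} is proved under the FTC and the further assumption that $E$ is totally self-similar, that is, $f_\sigma(E)=f_\sigma(I)\cap E$ for all words $\sigma$. That proof restricts $\mu$ to a net interval of the essential class and describes the restriction by Feng's matrix products (see \cite{Feng03}). It then applies a Gibbs measure of Feng and Lau \cite{FL02} and general quantization estimates from earlier papers. Total self-similarity ensures that each net interval carries a fixed proportion of the mass of its parent.

We work instead with arbitrary intervals. Cut $I$ at any finite set of points, and consider the error made on each piece. We show that, for a suitable $q\in(0,1)$, the $q$th powers of these errors have a sum bounded above and below \emph{independently of the cuts} (Lemma \ref{partition}). Both halves of \eqref{maineq} follow quickly. The geometric input is that an interval shorter than $J$ which meets $J$ has an endpoint in $J$, and that near an endpoint of $I$ there is no overlap.

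Several ingredients are borrowed. Collecting the words that define the same map is standard under weak separation \cite{LN,FL09}, and our weights and pressure are those used in \cite{RS} for the system studied there. The almost multiplicativity in Lemma \ref{pressure} is of the kind exploited in \cite{PS,Feng07}. The special role of the endpoints is familiar from \cite{HL}. Measuring the distance to the complement of an open set, and applying H\"older's inequality with exponent $s_r/(s_r+r)$, go back to Graf and Luschgy \cite{GL00,GL01}. Partitions adapted to a threshold are in the spirit of \cite{BS,KNZ}. What we add is Lemma \ref{key} and its use in Lemma \ref{partition}. Apart from the existence of $\mu$, the only outside results we use are Fekete's lemma and H\"older's inequality.

\section{Preliminaries}

\subsection{Maps and their weights}
Let $G_n:=\{f_\sigma:\sigma\in\mathcal{A}_n\}$, regarded as a set of maps without repetitions, and let $G:=\bigcup_{n\geq1}G_n$. We write $gh$ for $g\circ h$, and $|J|$ for the length of an interval $J$. By \eqref{sep}, with $M:=1+(1+\rho^{-1})/\gamma$,
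\begin{equation}\label{overlap}
{\rm card}\{g\in G_n:\ g(I)\cap J\neq\emptyset\}\leq M\quad\text{for every interval $J$ with }|J|\leq\rho^{n-1},
\end{equation}
because the corresponding points $g(0)$ lie in an interval of length $\rho^{n-1}+\rho^n$.

The \emph{weight} of $g\in G_n$ is
\[
w(g):=\rho^{nr}\sum_{\sigma\in\mathcal{A}_n,\ f_\sigma=g}p_\sigma.
\]
Let $\psi\in G_{n+m}$. Splitting words after the $n$th letter gives $w(\psi)=\sum_{gh=\psi}w(g)w(h)$, the sum being over $(g,h)\in G_n\times G_m$. In particular,
\begin{equation}\label{super}
w(gh)\geq w(g)w(h),\qquad g,h\in G.
\end{equation}
If $gh=\psi$, then $g(I)\supset\psi(I)$ and $g$ determines $h$. So the sum has at most $M$ terms, by \eqref{overlap}. Since $x\mapsto x^t$ is subadditive for $t\in[0,1]$, we obtain
\begin{equation}\label{split}
w(\psi)^t\leq\sum_{\substack{(g,h)\in G_n\times G_m\\ gh=\psi}}w(g)^tw(h)^t\leq Mw(\psi)^t,\qquad t\in[0,1].
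\end{equation}

\subsection{The critical exponent}
Put $Z_n(t):=\sum_{g\in G_n}w(g)^t$.

\begin{lemma}\label{pressure}
There exists $q\in(0,1)$ such that $1\leq Z_n(q)\leq M$ for all $n\geq1$.
\end{lemma}
\begin{proof}
Let $t\in[0,1]$. Summing \eqref{split} over $\psi$ yields $Z_{n+m}(t)\leq Z_n(t)Z_m(t)\leq MZ_{n+m}(t)$. Thus $\log Z_n(t)$ is subadditive in $n$, and $\log(Z_n(t)/M)$ is superadditive. By Fekete's lemma, $P(t):=\lim_n\frac1n\log Z_n(t)$ exists and
\[
e^{nP(t)}\leq Z_n(t)\leq Me^{nP(t)},\qquad n\geq1.
\]
The convergence is therefore uniform on $[0,1]$, and $P$ is continuous. As $Z_n(1)=\rho^{nr}$, we have $P(1)<0$. The maps $f_1^jf_N^{n-j}$, $0\leq j\leq n$, send $1$ to the distinct points $\rho^j$. Hence $n+1\leq Z_n(0)\leq Me^{nP(0)}$ for all $n$, which forces $P(0)>0$. Take for $q$ a zero of $P$.
\end{proof}

We fix this $q$ from now on.

\begin{lemma}\label{packing}
If $h_1,\dots,h_m\in G$ and the intervals $h_i(I)$ are pairwise disjoint, then $\sum_iw(h_i)^q\leq M$.
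\end{lemma}
\begin{proof}
Let $h_i\in G_{n_i}$ and $n>\max_in_i$. The maps $h_ig$, with $1\leq i\leq m$ and $g\in G_{n-n_i}$, are distinct elements of $G_n$. By \eqref{super} and Lemma \ref{pressure},
\[
M\geq Z_n(q)\geq\sum_iw(h_i)^qZ_{n-n_i}(q)\geq\sum_iw(h_i)^q.\qedhere
\]
\end{proof}

\subsection{Two functions of an interval}
Let $\mathcal{U}$ be the family of all open intervals other than $\mathbb{R}$, half-lines included. For $U\in\mathcal{U}$, define the finite quantities
\[
\mathcal{E}(U):=\int d(x,\mathbb{R}\setminus U)^r\,d\mu(x),\qquad
S(U):=\limsup_{m\to\infty}\sum_{\psi\in G_m,\ \psi(I)\cap U\neq\emptyset}w(\psi)^q.
\]
Since $\mu=\sum_{\sigma\in\mathcal{A}_n}p_\sigma\,\mu\circ f_\sigma^{-1}$, a change of variables shows that
\begin{equation}\label{scaling}
\mathcal{E}(U)=\sum_{g\in G_n}w(g)\,\mathcal{E}(g^{-1}U),\qquad n\geq1.
\end{equation}
Both $F=\mathcal{E}^q$ and $F=S$ have the following properties:
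\begin{itemize}
\item[(a)] $F(U)\leq F(V)$ if $U\subset V$, and $F(U)=0$ if $U\cap I=\emptyset$;
\item[(b)] $F(U)\leq\sum_{g\in G_n}w(g)^qF(g^{-1}U)$ for all $n\geq1$.
\end{itemize}
Property (a) is clear. For $\mathcal{E}^q$, property (b) follows from \eqref{scaling} and the subadditivity of $x\mapsto x^q$. For $S$, sum the first inequality of \eqref{split} over those $\psi\in G_{n+m}$ for which $\psi(I)$ meets $U$, note that $gh(I)$ meets $U$ exactly when $h(I)$ meets $g^{-1}U$, and let $m\to\infty$.

\section{Proof of Theorem \ref{main}}

We first show that a function satisfying (a) and (b) is controlled, on any interval, by the weight of a single copy of $I$ inside that interval. Applying this to $\mathcal{E}^q$ and to $S$ gives the estimate for partitions, from which we deduce the theorem.

\begin{lemma}\label{key}
Let $F:\mathcal{U}\to[0,\infty)$ satisfy {\rm(a)} and {\rm(b)}. There is a constant $K>0$ such that, for every open interval $J\subset I$ with $F(J)>0$, some $h\in G$ satisfies
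\[
h(I)\subset J\qquad\text{and}\qquad F(J)\leq Kw(h)^q.
\]
\end{lemma}
\begin{proof}
We begin with the half-lines $U_l:=(-\infty,\rho^{l-1})$, $l\geq0$. If $\rho^l\leq b_2$, then $U_{l+1}$ misses $f_i(I)$ for every $i\geq2$, and $f_1^{-1}U_{l+1}=U_l$. So (a), and (b) with $n=1$, give $F(U_{l+1})\leq w(f_1)^qF(U_l)$. The sequence $F(U_l)w(f_1)^{-lq}$ is thus eventually non-increasing, and hence bounded. The same argument applies to $V_l:=(1-\rho^{l-1},\infty)$ and $f_N$, once $\rho^l\leq b_N-b_{N-1}$. Therefore, for some $K_0>0$,
\begin{equation}\label{ends}
F(U_l)\leq K_0w(f_1)^{lq},\qquad F(V_l)\leq K_0w(f_N)^{lq},\qquad l\geq0.
\end{equation}

Now let $J$ be given, and choose $n\geq1$ with $\rho^n<|J|\leq\rho^{n-1}$. By (a) and \eqref{overlap}, the sum in (b) for $U=J$ has at most $M$ non-zero terms. Its largest term gives a map $g\in G_n$ with
\[
0<F(J)\leq Mw(g)^qF(g^{-1}J).
\]
The interval $g^{-1}J=(a,b)$ meets $I$, by (a), and has length in $(1,\rho^{-1}]$. Hence it contains $0$ or $1$.

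Suppose that it contains $0$. Then $0<b<\rho^{-1}$, so $\rho^l<b\leq\rho^{l-1}$ for some $l\geq0$, and
\[
f_1^l(I)=[0,\rho^l]\subset g^{-1}J\subset U_l.
\]
Thus $h:=gf_1^l$ maps $I$ into $J$. By (a), \eqref{ends} and \eqref{super},
\[
F(J)\leq MK_0\big(w(g)w(f_1)^l\big)^q\leq MK_0\,w(h)^q.
\]
If $g^{-1}J$ contains $1$, choose $l\geq0$ with $\rho^l<1-a\leq\rho^{l-1}$. Then $f_N^l(I)\subset g^{-1}J\subset V_l$, and the same estimate holds for $h:=gf_N^l$.
\end{proof}

By a \emph{partition} we mean a set $\beta=\{0=x_0<x_1<\dots<x_m=1\}$. Its \emph{pieces} are the intervals $J_i:=(x_{i-1},x_i)$, $1\leq i\leq m$. Since $\mu$ is supported on $I$,
\begin{equation}\label{error}
\int d(x,\beta)^r\,d\mu(x)=\sum_{i=1}^m\mathcal{E}(J_i).
\end{equation}

\begin{lemma}\label{partition}
There are constants $c,C>0$ such that the pieces of every partition satisfy
\[
c\leq\sum_{i=1}^m\mathcal{E}(J_i)^q\leq C.
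\]
\end{lemma}
\begin{proof}
Let $K$ be a constant which serves in Lemma \ref{key} for both $\mathcal{E}^q$ and $S$.

For each $i$ with $\mathcal{E}(J_i)>0$, there is $h_i\in G$ with $h_i(I)\subset J_i$ and $\mathcal{E}(J_i)^q\leq Kw(h_i)^q$. The intervals $h_i(I)$ are pairwise disjoint, so Lemma \ref{packing} gives the upper bound with $C:=KM$.

For the lower bound, put $c_0:=\mathcal{E}((0,1))$. This number is positive, because $f_1f_N(I)\subset(0,1)$ and so $\mu((0,1))\geq p_1p_N$. If $S(J_i)>0$, there is $g_i\in G$ with $g_i(I)\subset J_i$ and $S(J_i)\leq Kw(g_i)^q$. By \eqref{scaling},
\[
\mathcal{E}(J_i)\geq w(g_i)\,\mathcal{E}(g_i^{-1}J_i)\geq c_0w(g_i).
\]
Hence $S(J_i)\leq Kc_0^{-q}\mathcal{E}(J_i)^q$ for all $i$. Every interval $\psi(I)$, $\psi\in G$, meets some piece, so
\[
1\leq\limsup_{n\to\infty}Z_n(q)\leq\sum_{i=1}^mS(J_i)\leq Kc_0^{-q}\sum_{i=1}^m\mathcal{E}(J_i)^q.\qedhere
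\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\geq3$ and $1\leq{\rm card}(\alpha)\leq k$. The partition $\beta:=(\alpha\cap I)\cup\{0,1\}$ has at most $k+1$ pieces, and $d(x,\beta)\leq d(x,\alpha)$ for $x\in I$. By Lemma \ref{partition}, H\"older's inequality and \eqref{error},
\[
c\leq\sum_i\mathcal{E}(J_i)^q\leq(k+1)^{1-q}\Big(\int d(x,\alpha)^r\,d\mu(x)\Big)^q.
\]
Thus $e_{k,r}^r(\mu)\geq c^{1/q}(k+1)^{1-1/q}$.

For the reverse estimate, let $\varepsilon:=(2C/(k-2))^{1/q}$. Since $\mathcal{E}(J)\leq|J|^r$, there are partitions with $\mathcal{E}(J_i)\leq\varepsilon$ for all $i$. Choose one, $\{x_0,\dots,x_m\}$, with $m$ minimal. No interior point can be deleted from it, so $\mathcal{E}((x_{i-1},x_{i+1}))>\varepsilon$ for $0<i<m$. Applying Lemma \ref{partition} to $\{x_0,x_2,x_4,\dots\}\cup\{1\}$, we get $\lfloor m/2\rfloor\varepsilon^q\leq C$. Hence $m-1\leq2C\varepsilon^{-q}=k-2$, and our partition has at most $k$ points. By \eqref{error} and $k-2\geq k/3$,
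\[
e_{k,r}^r(\mu)\leq k\varepsilon\leq(6C)^{1/q}k^{1-1/q}.
\]

Finally, put $s_r:=rq/(1-q)$, so that $1-1/q=-r/s_r$. The two estimates give
\[
c^{1/q}\leq\underline{Q}_r^{s_r}(\mu)\leq\overline{Q}_r^{s_r}(\mu)\leq(6C)^{1/q},
\]
and in particular $D_r(\mu)=s_r$.
\end{proof}

\section{Examples}

In each example the positive probability vector is arbitrary. The first two recover cases treated in \cite{Zhu}.

\begin{example}
Let $\rho=(\sqrt5-1)/2$ and $N=2$; equal probabilities give the Erd\H{o}s measure. Condition \eqref{sep} follows from Garsia's argument \cite{Gar}. For $\sigma,\omega\in\mathcal{A}_n$ we have $\rho^{-n}(f_\sigma(0)-f_\omega(0))=\rho z$, where $z=\sum_{j=0}^{n-1}\epsilon_j\rho^{-j}$ with $\epsilon_j\in\{0,\pm1\}$. The conjugate of the algebraic integer $z$ is $z'=\sum_j\epsilon_j(-\rho)^j$, and $|z'|\leq(1-\rho)^{-1}$. If $z\neq0$, then $|zz'|\geq1$. So \eqref{sep} holds with $\gamma=\rho(1-\rho)$, and \eqref{maineq} follows.
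\end{example}

\begin{example}\label{rational}
Suppose that $\rho^{-1}$ is an integer and that the $b_i$ are rational, with common denominator $v$. Then $\rho^{-n}f_\sigma(0)\in v^{-1}\mathbb{Z}$ for $\sigma\in\mathcal{A}_n$, so the FTC holds, and with it \eqref{maineq}. After rescaling, this includes the $3$-fold convolution of the Cantor measure, for which $\rho=\frac13$ and $(b_i)=(0,\frac29,\frac49,\frac23)$. It also includes the measures of \cite{RS}, for which $\rho=\frac13$ and $(b_i)=(0,\frac29,\frac23)$.
\end{example}

\begin{example}
For $\lambda\in(0,1)$, the $\lambda$-Cantor set is the attractor of
\[
f_1(x)=\frac x3,\qquad f_2(x)=\frac{x+\lambda}3,\qquad f_3(x)=\frac{x+2}3.
\]
It is totally self-similar only when $\lambda=1-3^{-m}$ for some $m\in\mathbb{N}$ (see \cite{DKY}), and these are the parameters covered in \cite{Zhu}. The last remark of that paper leaves \eqref{maineq} undecided in the absence of total self-similarity, and points to $\lambda=1/3$. By Example \ref{rational}, \eqref{maineq} holds for every rational $\lambda\in(0,1)$.
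\end{example}

\end{document}
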